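\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Aut}{Aut}

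\begin{document}
\title{Rational curves and rational equivalence on elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\EE\to\P^1$ be a complex elliptic surface with a section, of
  height $d\ge3$.  We prove that if its field of moduli has
  transcendence degree greater than $9d$, then its only rational
  multisection is the zero section.  The bound is optimal.  Ulmer had
  treated very general surfaces, that is, transcendence degree $10d-2$.
  We also find the exact codimension of the locus of surfaces with a
  rational multisection of degree $2$, $3$, $4$ or $6$.  This confirms a
  prediction of Ulmer in the first two cases and refutes it in the last
  two.  The method gives an optimal bound for rational equivalences
  among any number of points.  For example, it determines all pairs of
  rationally equivalent points on a very general surface of height
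  $d\ge5$.
\end{abstract}

\maketitle

\section{Introduction}
Let $K=\C(t)$ and let $E$ be an elliptic curve over $K$ of height $d$.
Thus $d$ is the least integer for which $E$ has an equation
\begin{equation}\label{eq:W}
y^2=x^3+ax+b
\end{equation}
with $a,b\in\C[t]$ of degrees at most $4d$ and $6d$.  Call a finite
extension $L$ of $K$ \emph{rational} if $L\cong\C(u)$.  Ulmer
\cite{Ulmer} proved that if $d\ge3$ and $E$ is very general, then
$E(L)=0$ for every rational $L$.  So the exceptions have codimension at
least one in the moduli space $\MM_d$, which has dimension $10d-2$.  In
this paper we find their exact codimension, study the exceptions with
the most moduli, and extend the result from rational curves to rational
equivalence.

To measure how general $E$ is, let $\tau(E)$ be the least transcendence
degree over $\Q$ of the coefficients of an equation \eqref{eq:W} for
$E$, allowing linear fractional changes of $t$.  It is the dimension of
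the smallest subvariety of $\MM_d$ which is defined over $\Qbar$ and
contains the point $E$.  Ulmer's theorem concerns the curves with
$\tau(E)=10d-2$.

\begin{thm}\label{thm:main}
  Let $E$ be an elliptic curve over $\C(t)$ of height $d\ge3$.  If
  $\tau(E)>9d$, then $E(L)=0$ for every rational extension $L$ of
  $\C(t)$.  For every $d\ge3$, the conclusion fails for some $E$ with
  $\tau(E)=9d$.
\end{thm}

Let $\EE\to\P^1$ be the smooth, relatively minimal elliptic surface with
generic fiber $E$, and put $\tau(\EE)=\tau(E)$.  A point
$P\in E(\overline K)$ defines an irreducible multisection of $\EE$ with
function field $K(P)$ and degree $[K(P):K]$.  Let $\Lambda(E)$ be the
subgroup of $E(\overline K)$ generated by the groups $E(L)$ with $L$
rational.  For $e\ge2$, let $\Sigma_e\subset\MM_d$ be the locus of
surfaces with a rational multisection of degree $e$.  The loci in the
next theorem are countable unions of constructible sets defined over
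$\Qbar$, so the dimension of each is the largest value of $\tau$ on it.

\begin{thm}\label{thm:codim}
  Let $d\ge3$.
  \begin{enumerate}
  \item For $\rho=1,2,3$, the locus in $\MM_d$ where
    $\rank\Lambda(E)\ge\rho$ has codimension exactly $\rho(d-2)$.
  \item The codimension of $\Sigma_e$ is exactly $d-2$ for $e=2$, and
    exactly $2(d-2)$ for $e=3,4,6$.  It is at least $2(d-2)$ for
    $e=8,12$, and at least $3(d-2)$ for all other $e$.
  \end{enumerate}
\end{thm}

Ulmer \cite[\S2]{Ulmer} suggested, with some reservations, that the
codimension of $\Sigma_e$ might be $(d-2)(e-1)$.  For every $d\ge3$ this
is therefore true for $e=2,3$ and false for $e=4,6$.

The main argument uses only one property of a rational curve, namely
that its points are rationally equivalent to one another.  For
$p\in\EE$, let $[p]\in\CH_0(\EE)_\Q$ be the class of $p-o$, where $o$ is
any point of the zero section.  Rational coefficients lose nothing,
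because $\CH_0(\EE)$ is torsion free \cite{Rojtman}.  Let
$\tau(\EE;p_1,\dots,p_n)$ be the least transcendence degree of a field
over which $\EE$ and the points $p_i$ can all be defined.

\begin{thm}\label{thm:cycles}
  Let $\EE$ have height $d\ge3$, and let $p_1,\dots,p_n\in\EE$ satisfy
  $[p_1]+\dots+[p_n]=0$.  Suppose that $p_1$ is a non-torsion point of a
  smooth fiber which contains no other $p_i$.  Then
  $$\tau(\EE;p_1,\dots,p_n)\le 9d+n.$$
  Equality occurs for every $d\ge3$ and every $n\ge1$.
\end{thm}

Following \cite{Huybrechts}, an irreducible curve on $\EE$ is a
\emph{constant cycle curve} if all of its points have the same class in
$\CH_0(\EE)$.

\begin{cor}\label{cor:cycles}
  Let $\EE$ have height $d\ge3$.
  \begin{enumerate}
  \item If $\tau(\EE)>9d$, the constant cycle curves on $\EE$ are
    exactly the torsion multisections and the components of singular
    fibers.
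  \item If $\tau(\EE)>9d+n$ and $p_1,\dots,p_n$ lie on distinct smooth
    fibers, then $\sum[p_i]=0$ only if every $p_i$ is torsion.  For very
    general $\EE$, this conclusion holds if and only if $n\le d-3$.
  \item If $\tau(\EE)>9d+2$, two points of $\EE$ are rationally
    equivalent if and only if each lies on one of the curves in
    \textup{(1)}, or they lie on the same smooth fiber and differ by a
    torsion point.  For very general $\EE$, this conclusion holds if and
    only if $d\ge5$.
  \end{enumerate}
\end{cor}

The analogue of Theorem~\ref{thm:main} for sections is due to Cox
\cite{Cox}: the surfaces of positive Mordell--Weil rank have $9d-1$
moduli.  See also Kloosterman \cite{Kloosterman}.  Bogomolov and
Tschinkel \cite[Rmk.~6.11]{BT} constructed particular elliptic
fibrations without rational multisections.  Dolce and Tropeano \cite{DT}
recently showed that the Mordell--Weil group of any non-isotrivial $E$
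stabilizes in a tower of rational Galois extensions.  Part (3) of the
corollary is an analogue of the theorem that distinct points of a very
general surface in $\P^3$ are not rationally equivalent, proved by
Voisin \cite{Voisin} in degree at least $7$ and by Chen, Lewis and Sheng
\cite{CLS} in degree $6$.

Ulmer's proof uses a distribution on the universal family, following an
idea of Voisin.  We argue by specialization instead.  The main point is
that a family of surfaces carrying a non-trivial rational equivalence
must acquire a non-torsion section in codimension at most one.  The
tools are the spreading out of cycles, as in Bloch and Srinivas
\cite{BS}, and Mumford's theorem on two-forms \cite{Mumford}.

Section~\ref{s:examples} explains the numbers above and gives the
examples which show that they are optimal.  The upper bounds are proved
in Sections~\ref{s:setup}--\ref{s:proofs}.  Section~\ref{s:further}
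records what remains open.

\section{Heuristics and examples}\label{s:examples}
A section is a Hodge class, so it should impose $p_g=d-1$ conditions on
$\EE$.  A rational bisection of trace zero is a section of the quadratic
twist of $\EE$ at two points.  The twist has geometric genus $d$ and
depends on two parameters, so a bisection should impose $d-2$
conditions.  When the two points collide, the bisection splits into
sections.  This is the model for the specialization in
Section~\ref{s:special}.

In the examples, $d\ge3$ and polynomials are regarded as binary forms of
the stated degrees.  We use three remarks.  If $a$ has simple zeros,
then \eqref{eq:W} is an elliptic curve of height $d$.  The generic
member of an $N$-dimensional family of pairs $(a,b)$ has $\tau\ge N-4$,
with equality if the family is $\GL_2$-stable and defined over $\Qbar$.
Finally, $\EE$ is not uniruled, so it contains only countably many
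rational curves.

\subsection{}\label{ex:bisection}
Let $0\le g\le d-2$.  Take generic forms $x,a,q,s$ of degrees $2d$,
$4d$, $2g+2$, $3d-g-1$, and put $b=qs^2-x^3-ax$.  The triple
$(x,a,qs^2)$ depends on $9d+g+4$ parameters.  A first order deformation
which fixes $a$ and $b$ satisfies
$$(3x^2+a)\dot x=s(\dot qs+2q\dot s).$$
Since $s$ is prime to $3x^2+a$ and has degree greater than $2d$, both
sides vanish.  Hence $\tau(\EE)=9d+g$.  The point $(x,s\sqrt q)$ defines
a bisection whose normalization $H$ has genus $g$.  Taking $g=0$ gives
$\dim\Sigma_2\ge9d$.

Let $\iota$ be the involution of $H$ over $\P^1$, and let
$n\ge\max(g,1)$.  The map from $H^n$ to the Jacobian of $H$ given by
$\sum(p_i-\iota p_i)$ is surjective, and torsion points are dense.  So
there are unramified points $p_1,\dots,p_n\in H$ in distinct fibers, of
transcendence degree $n-g$ over the coefficients of $q$, for which this
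sum is torsion.  We may choose $x,a,s$ to be generic over these data.
Then the $p_i$ are non-torsion points of smooth fibers of $\EE$, we have
$\sum[p_i]=0$, and $\tau(\EE;p_1,\dots,p_n)=9d+n$.  For $g=d-2$ the
surface is very general.  All surfaces with $\tau=10d-2$ are conjugate
under $\Aut(\C)$, so each of them carries such a relation for every
$n\ge d-2$.

\subsection{}\label{ex:rank}
Let $\rho\le3$.  Consider tuples $(a,b,x_i,F_i)_{1\le i\le\rho}$, where
$x_i$ has degree $2d$, and $F_i$ lies in the $(3d+2)$-dimensional
variety of forms $qs^2$ with $\deg q=2$ and $\deg s=3d-1$.  Each
equation $x_i^3+ax_i+b=F_i$ imposes $6d+1$ conditions, so every
component of the set of solutions has dimension at least
$10d+2-\rho(d-2)$.

One solution comes from a general rational elliptic surface with $\rho$
independent polynomial sections, pulled back by a general map of degree
$d$.  Take the generic point of a component through this solution.  The
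points $(x_i,\sqrt{F_i})$ lie in $\Lambda(E)$, and they are independent
because their specializations are.  They are determined by $(a,b)$ up to
countably many choices, so $\tau(E)\ge10d-2-\rho(d-2)$.

\subsection{}\label{ex:36}
Let $f:\P^1_u\to\P^1_t$ be a general map of degree $3$.  Either put
$\epsilon=0$ and $q=1$, or put $\epsilon=1$ and let $q(t)$ be a
quadratic form vanishing at two of the branch points of $f$.  Let $D$ be
the sum of the $2\epsilon$ unramified points above the zeros of $q$.  A
section $\xi$ of $f^*\OO(2d)\otimes\OO(D)$ has a characteristic
polynomial $\chi$ over $K$, and
$$q\chi(X)=qX^3-c_1X^2+c_2X-c_3$$
where $c_i$ is a form of degree $2di+2\epsilon$.  The kernel of the
linear map $\xi\mapsto c_1$ consists of the sections of $f^*\OO(2d)$
with trace zero.  It has dimension $4d$, so the map is surjective.

Choose a general form $m$ of degree $d+\epsilon$ and a general $\xi$
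with $c_1=m^2$.  At a zero of $q$, the polynomial $q\chi$ becomes
$-m^2(X-\xi_0)^2$, where $\xi_0$ is the value of $\xi$ at the
ramification point.  Choose a general form $n$ of degree $3d+\epsilon$
which equals $-m\xi_0$ at these zeros.  Then
$$q\chi(X)+(mX+n)^2=q(X^3+aX+b)$$
for forms $a$ and $b$ of degrees $4d$ and $6d$.  As $c_2$ and $m$ have no
common zero, $a=(c_2+2mn)/q$ has simple zeros by Bertini's theorem.

The point $(\xi,(m\xi+n)/\sqrt q)$ generates the field $\C(u,\sqrt q)$,
which is rational of degree $3$ or $6$.  The data $f,m,\xi,n$ depend on
$$7+(d+\epsilon+1)+4d+(3d+1-\epsilon)=8d+9$$
parameters.  The multisection determines them up to a change of the
coordinate $u$ and finitely many choices.  So $\Sigma_3$ and $\Sigma_6$
have dimension at least $8d+2$.

\subsection{}\label{ex:4}
Put $t=u^2$, take general polynomials $q(u)$ and $s(u)$ of degrees $2$
and $6d-1$, and write $qs^2=F_0(t)+uF_1(t)$.  Choose a factor $x_1$ of
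$F_1$ of degree $2d-1$, with general leading coefficient, and a general
$x_0(t)$ of degree $2d$.  Set
$$a=F_1/x_1-tx_1^2-3x_0^2,\qquad b=F_0-x_0^3-3tx_0x_1^2-ax_0.$$
Since $x_0$ is general, $a$ has simple zeros.  The point
$(x_0+ux_1,s\sqrt q)$ lies on \eqref{eq:W} and generates the rational
field $\C(u,\sqrt q)$, of degree $4$.  The data $qs^2,x_1,x_0$ depend on
$(6d+2)+1+(2d+1)$ parameters, and moving the branch points of
$u\mapsto t$ adds two more.  The multisection determines these $8d+6$
parameters up to finitely many choices, so $\dim\Sigma_4\ge8d+2$.

\section{Set up and strategy}\label{s:setup}
We write $\td(z)$ for the transcendence degree over $\Q$ of the
coordinates of $z$, and $\td_k(z)$ for their transcendence degree over
$k$.  The letter $k$ always denotes a countable algebraically closed
subfield of $\C$.

\subsection{}\label{ss:moduli}
For $d\ge2$, let $T_d$ be the variety of pairs of binary forms $(a,b)$
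which define elliptic curves of height $d$.  The group $\GL_2$ acts on
it with finite stabilizers, and $\MM_d$ is the geometric quotient
\cite{Miranda}.  It is defined over $\Q$.  Consequently there is a
smallest algebraically closed field $k(\EE)$ over which $\EE$ has a
model, and this model is unique up to isomorphism.  The transcendence
degree of $k(\EE)$ is $\tau(\EE)$, and in this model
$$\tau(\EE;p_1,\dots,p_n)=\tau(\EE)+\td_{k(\EE)}(p_1,\dots,p_n).$$
If the $j$-invariant is constant, then $\tau(\EE)\le6d-3$, the largest
family being $a=0$.

\subsection{}\label{ss:spec}
We recall how rational equivalence behaves in families.  Let $\WW\to T$
be a proper morphism of varieties over $k$, and let $\alpha$ be a linear
combination of sections.  Suppose that $\alpha_z=0$ in $\CH_0(\WW_z)_\Q$
for some $z\in T(\C)$, and let $Y$ be the $k$-Zariski closure of $z$.
Then $\alpha$ vanishes on the fiber over the generic point of $Y$,
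because field extension is injective on Chow groups with rational
coefficients.  By specialization \cite[\S20.3]{Fulton}, $\alpha$
vanishes on the fiber over every complex point of $Y$.  The fibers need
not be smooth.

On $\EE$, the map $p\mapsto[p]$ is a homomorphism on each smooth fiber
and is zero on the singular fibers.  Every curve meets the zero section
or a singular fiber, so $[p]=0$ on every constant cycle curve.

\begin{lemma}[Mumford]\label{lem:Mumford}
  If $\EE$ has height at least $2$ and $[p_1]+\dots+[p_n]=0$, then
  $\tau(\EE;p_1,\dots,p_n)\le\tau(\EE)+n$.
\end{lemma}

\begin{proof}
  The relation holds on the $k(\EE)$-closure $Y\subset\EE^n$ of
  $(p_1,\dots,p_n)$.  The canonical system has no base points, so some
  holomorphic two-form $\omega$ is non-zero at every $p_i$.  Then
  $\sum\mathrm{pr}_i^*\omega$ is symplectic at a general point of $Y$,
  and its restriction to $Y$ is zero by \cite{Mumford}.  Hence
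  $\dim Y\le n$.
\end{proof}

\subsection{}\label{ss:V}
Fix $d\ge3$ and an elliptic curve $E_0:y^2=x^3+a_0x+b_0$ over $\C$,
scaled so that $a_0$ and $b_0$ are algebraic over $\Q(j(E_0))$.  Let
$V\cong\A^{10d}$ be the space of all pairs $v=(a,b)$ with
$$a=a_0t^{4d}+\cdots,\qquad b=b_0t^{6d}+\cdots.$$
We count $a_0$ and $b_0$ among the coordinates of $v$.  Let
$W_v\to\P^1$ be the projective family of Weierstrass cubics defined by
$v$.  Its fiber at $t=\infty$ is $E_0$.  The surface $W_v$ may be
singular, and we define $[p]\in\CH_0(W_v)_\Q$ as before.

It is important to allow non-minimal equations.  Write
$(a,b)=(h^4a',h^6b')$ with $h$ monic of maximal degree $\delta$.  The
pair $(a',b')$ defines a smooth minimal surface $\EE'$ of height
$d'=d-\delta$.  Let
$$M(v)\subset E_0(\C)$$
be the group of values at $t=\infty$ of the sections of $\EE'$.  If
$d'>0$, then $M(v)$ is finitely generated and its points are algebraic
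over $\Q(v)$.  If $d'=0$, then $M(v)=E_0(\C)$.

The point $v$ is determined by $\EE'$, the marked fiber, the zeros of
$h$, and a choice of the affine coordinate $t$, which depends on two
parameters.  Hence
\begin{equation}\label{eq:count}
\td(v)\le
\begin{cases}
\tau(\EE')+\delta+3&\text{if $d'\ge2$,}\\
d+10&\text{if $d'\le1$.}
\end{cases}
\end{equation}
If $d'=0$, then $v$ is determined by $E_0$ and the $d$ coefficients of
$h$.

Conversely, suppose given a surface of height $d$ with marked points, the
first of them on a smooth fiber.  We may move that fiber to $\infty$,
scale its equation as above, and make a generic substitution
$t\mapsto\lambda t+\mu$.  The resulting coordinates of the surface and
the points have transcendence degree $\tau(\EE;p_1,\dots,p_n)+2$.

\subsection{}\label{ss:cones}
Let $V_n$ be the affine variety of tuples $z=(v,p_2,\dots,p_n)$, where
$v\in V$ and each $p_i=(t_i,x_i,y_i)\in\A^3$ satisfies \eqref{eq:W}.
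Thus $V_1=V$.  For $P\in E_0(\C)$, put
$$c(z,P)=[P]+[p_2]+\dots+[p_n]\in\CH_0(W_v)_\Q.$$
The maps $(t,x,y)\mapsto(\lambda t,\lambda^{2d}x,\lambda^{3d}y)$ define
an action of $\Gm$ on $V_n$, and isomorphisms $W_v\to W_{\lambda v}$
which are the identity on $E_0$.  Every non-constant coordinate on $V_n$
has positive weight.  The unique fixed point, the \emph{vertex}, has
$d'=0$.

If $E_0$ is defined over $k$, let $R_k(z)$ be the $k$-closure of the
orbit of $z$.  It is an irreducible cone of dimension at least
$\td_k(z)$.  Subsection~\ref{ss:spec} shows that if $P\in E_0(k)$ and
$c(z,P)=0$, then $c(\cdot,P)$ vanishes on $R_k(z)$.  Applied to a
generic $P$, it also shows that if $c(z,P)=0$ for all $P\in E_0(\C)$,
then the same is true at every point of $R_k(z)$.

The strategy is to find a divisor in $R_k(z)$ along which the rank of
$M(v)$ jumps, and to compare its dimension with a bound for families of
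surfaces with sections.  We prove the bound first.

\section{Counting surfaces with sections}\label{s:sections}
The case $\rho=1$ of the following auxiliary result is Cox's theorem
\cite{Cox}.

\begin{prop}\label{prop:NL}
  Let $1\le\rho\le3$.  If $\EE$ has height $d\ge2$ and Mordell--Weil
  rank at least $\rho$, then $\tau(\EE)\le10d-2-\rho(d-1)$.
\end{prop}

\subsection{}\label{ss:jets}
Let $G\to\A^2_{a,b}$ be the smooth locus of the family of projective
cubics \eqref{eq:W}, and let $G^\rho$ be its $\rho$-th fiber power.
This is a smooth variety of dimension $\rho+2$, on which $\Gm$ acts with
weights $4,6,2,3$ on $a,b,x,y$.  Where the discriminant $\Delta$ is
non-zero, choose locally an oriented basis $\omega_1,\omega_2$ of the
periods of $dx/y$, and elliptic logarithms $\eta_1,\dots,\eta_\rho$ of
the $\rho$ points.  The vector
$\uu=(\omega_1,\omega_2,\eta_1,\dots,\eta_\rho)$ is a system of local
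coordinates of weight $-1$, well defined up to $\SL_{\rho+2}(\Z)$.  Put
$\theta=\omega_2/\omega_1$ and $\zeta_i=\eta_i/\omega_1$.

For a holomorphic germ $\phi:(\C^m,0)\to G^\rho$, define
\begin{align*}
J_1&=\Delta\det(\uu,\partial_1\uu,\dots,\partial_m\uu)
  &&\text{if $m=\rho+1$,}\\
J_2&=\Delta^{\rho+1}\det\Bigl(\det(\uu,\partial_1\uu,\dots,
  \partial_m\uu,\partial_i\partial_j\uu)\Bigr)_{1\le i,j\le m}
  &&\text{if $m=\rho$.}
\end{align*}
A reparametrization of $\phi$ multiplies each of these by the $\ell$-th
power of its Jacobian.  Replacing $\phi$ by $\lambda\cdot\phi$, where
$\lambda$ is any invertible function, multiplies it by $\lambda^w$.
Here
$$(\ell,w)=(1,\,10-\rho)\ \text{ for $J_1$},\qquad
(\ell,w)=(\rho+2,\,12+10\rho-\rho^2)\ \text{ for $J_2$}.$$

We claim that $J_1$ and $J_2$ extend holomorphically to the whole space
of two-jets of germs in $G^\rho$.  Near a point of a nodal fiber we may
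take $\omega_1$ to be a holomorphic unit, the $\eta_i$ to be
holomorphic, and $2\pi i\theta=\log\kappa$, where $\kappa$ is a unit
times $\Delta$.  Divide $\uu$ by $\omega_1$ and expand the determinants
along the row of $\theta$.  The determinant in $J_1$ then has at most a
simple pole.  The inner determinants in $J_2$ have the form
$$A_{ij}/\kappa+B\,\partial_i\kappa\,\partial_j\kappa/\kappa^2$$
with $A_{ij}$ and $B$ holomorphic.  The second summand is a matrix of
rank at most one, so the outer determinant has a pole of order at most
$\rho+1$.  The remaining locus $a=b=0$ has codimension two, and the
claim follows from Hartogs' theorem.

\subsection{}\label{ss:Z}
Let $\EE$ be non-isotrivial of height $d\ge2$, with independent sections
$Q_1,\dots,Q_\rho$, where $\rho\ge1$ is arbitrary.  After passing to
multiples, we may assume that they avoid the singular points of the
Weierstrass fibers.  Consider the smallest $\GL_2$-stable subvariety of
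$T_d$ over $\Qbar$ which contains an equation of $\EE$.  The sections
spread out over a smooth irreducible variety $S$ which is \'etale over
it.  We have $\dim S=\tau(\EE)+4$, and evaluation gives a morphism
$$\Phi:S\times(\A^2\setminus0)\to G^\rho,\qquad
\Phi(s,\lambda t)=\lambda^d\cdot\Phi(s,t).$$
Let $Z$ be the closure of its image.  It is irreducible, defined over
$\Qbar$, stable under $\Gm$, and dominates $\A^2_{a,b}$.

\begin{lemma}\label{lem:Z}
  If $Z=G^\rho$, then $\tau(\EE)\le10d-2-\rho(d-1)$.  If $\rho\le3$ and
  $Z$ is a hypersurface containing a germ with $J_2\ne0$, then
  $\tau(\EE)\le7d$.
\end{lemma}

\begin{proof}
  Let $\overline Z$ be a rational quotient of $Z$ by $\Gm$, and let
  $m=\dim\overline Z$.  Put $J=J_1$ in the first case and $J=J_2$ in the
  second.  Each $s\in S$ gives a rational map $\phi_s$ from $\P^1$ to
  $\overline Z$.  Fix a general $s$.  Differentiating with respect to
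  $s$ maps $T_sS$ to the rational sections of $\phi_s^*T_{\overline Z}$.
  Let $\FF$ be the coherent sheaf on $\P^1$ generated by the image.  It
  is a globally generated vector bundle.  Its rank is $m$, because
  $\Phi$ dominates $Z$ and the derivative along $\P^1$ is supplied by
  the action of $\GL_2$.

  An elliptic curve with a non-torsion point has no automorphisms.  So
  $\phi_s$ determines $(a,b)$ up to $(\lambda^4a,\lambda^6b)$ with
  $\lambda\in K^*$, and minimality forces $\lambda$ to be constant.  By
  generic smoothness, the kernel of $T_sS\to H^0(\FF)$ has dimension
  one.  Therefore
  $$\tau(\EE)+3\le h^0(\FF)=\deg\FF+m.$$

  Given $\xi_1,\dots,\xi_m\in T_sS$, choose a germ
  $\sigma:(\C^m,0)\to(S,s)$ with these partial derivatives.  The value
  of $J$ on the germ $\Phi(\sigma(\cdot),t)$ is holomorphic in
  $t\in\A^2\setminus0$ and homogeneous of degree $wd$.  By the
  transformation rules, it is the image of
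  $(\xi_1\wedge\dots\wedge\xi_m)^{\otimes\ell}$ under a fixed non-zero
  rational homomorphism $(\det\FF)^{\otimes\ell}\to\OO(wd)$.  These
  wedges generate $\det\FF$ at every point, so the homomorphism is
  regular.  Hence $\ell\deg\FF\le wd$ and
  $$\tau(\EE)\le wd/\ell+m-3.$$
  In the first case this is the stated bound.  In the second,
  $m=\rho\le3$, and $w/\ell$ equals $7$, $7$, $33/5$ for $\rho=1,2,3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:NL}]
  The claimed bound is at least $7d+1$.  We may therefore assume that
  $\EE$ is not isotrivial.  By Lemma~\ref{lem:Z} we may assume that
  $Z\ne G^\rho$, and it is enough to prove $\tau(\EE)\le7d$.  Decrease
  $\rho$ to the least number for which some $\rho$ independent sections
  have $Z\ne G^\rho$.  Then $Z$ dominates $G^{\rho-1}$, so it is a
  hypersurface, given near a general point by
  $$\zeta_\rho=f(\theta,\zeta_1,\dots,\zeta_{\rho-1}).$$
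  Up to a unit, $J_2$ is the Hessian determinant of $f$.  We must show
  that this does not vanish identically.  Suppose that it does.

  If $\rho=1$, then $\eta_1$ is a constant linear combination of the
  periods.  By Manin's theorem of the kernel \cite{Manin}, $Q_1$ is
  torsion, which is a contradiction.

  Let $\rho\ge2$.  The functions $g_i=\partial f/\partial\zeta_i$ are
  algebraic on $Z$, since they give the Gauss map of the fibers of
  $Z\to\A^2$.  A hypersurface in an abelian variety whose Gauss map is
  not generically finite is invariant under a non-zero abelian
  subvariety \cite[(4.14)]{GH}.  In a power of a very general elliptic
  curve, such a subvariety is defined by integral linear equations.  If
  this happened, fewer than $\rho$ independent combinations of the $Q_i$
  would have a non-dense image, contrary to minimality.  So the Hessian
  of $f$ in the $\zeta_i$ alone is non-zero, and $(\theta,g)$ is a
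  system of local coordinates on $\overline Z$.

  Consider the Legendre transform $f^*(\theta,g)=\sum g_i\zeta_i-f$.
  Up to sign, $\partial^2f^*/\partial\theta^2$ is the quotient of the
  full Hessian of $f$ by its Hessian in the $\zeta_i$, so it is zero.
  Thus $\zeta_1=\partial f^*/\partial g_1$ is affine in $\theta$, which
  means that $\eta_1=\alpha(g)\omega_1+\beta(g)\omega_2$.  Differentiate
  with $(a,b)$ fixed:
  $$\frac{\partial\eta_1}{\partial g_i}
  =\frac{\partial\alpha}{\partial g_i}\,\omega_1
  +\frac{\partial\beta}{\partial g_i}\,\omega_2.$$
  The left side is algebraic on $Z$, because $d\eta_1=dx_1/y_1$ on the
  fibers.  On a general level set of $g$, it follows that a constant
  linear combination of the periods is an algebraic function of $(a,b)$.
  The monodromy group $\SL_2(\Z)$ has no finite orbit on
  $\C^2\setminus0$, so this combination is zero.  Hence $\eta_1$ is
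  constant on the fibers of $Z\to\A^2$.  This is impossible, since $Z$
  dominates $G^{\rho-1}$.
\end{proof}

\section{Constructing a specialization}\label{s:special}
We return to the notation of Subsections~\ref{ss:V} and \ref{ss:cones}.
The next proposition turns rational equivalences into sections.  It
rests on the fact that the fiber at infinity has a normal bundle of
non-zero degree along every complete curve in the projectivized cone.

\begin{prop}\label{prop:jump}
  Let $z=(v,p_2,\dots,p_n)\in V_n$.  Suppose that $E_0$ and all points
  of $M(v)$ are defined over $k$, and let $R=R_k(z)$.
  \begin{enumerate}
  \item For every $z'=(v',\dots)\in R$, we have $M(v)\subset M(v')$.
  \item There is a countable set of points $z'\in R$, each with
    $\td_k(z')\ge\td_k(z)-1$, which has the following property.  If
    $P\in E_0(\C)$ and $c(\cdot,P)$ vanishes on $R$, then $NP$ lies in
    $M(v)+\sum_{z'}M(v')$ for some integer $N>0$.
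  \end{enumerate}
\end{prop}

\begin{proof}
  Every $k$-generic point of $R$ is conjugate under $\Aut(\C/k)$ to a
  point of the orbit of $z$.  Since $M(v)\subset E_0(k)$, its group of
  values at infinity is again $M(v)$.

  (1) Let $Q\in M(v)$.  Choose a smooth irreducible curve $T\to R$ whose
  image contains $z'$ and a $k$-generic point.  After a finite base
  change, the surface over the generic point of $T$ has a section with
  value $Q$ at infinity.  This is a rational section of an abelian
  scheme over the open subset $\Delta\ne0$ of $T\times\P^1$.  Over a
  regular base such a section is everywhere defined
  \cite[\S8.4, Cor.~6]{BLR}.  Restricting it to the fiber over $z'$
  gives $Q\in M(v')$.

  (2) Since $M(v)$ is countable, $z$ is not the vertex.  If $\dim R=1$,
  take $z'$ to be the vertex.  Otherwise, let $\overline R$ be the
  quotient by $\Gm$ of the complement of the vertex.  It is a projective
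  variety over $k$ of positive dimension.  Let $\Gamma_0$ be a very
  general complete intersection curve in $\overline R$.  There are only
  countably many subvarieties defined over $k$.  So $\Gamma_0$ lies in
  no proper one, and it misses all those of codimension at least two.
  Thus all but countably many points of $\Gamma_0$ are $k$-generic in
  $\overline R$, and the others are $k$-generic points of divisors
  defined over $k$.  For each of the latter, let $z'$ be a generic point
  of the corresponding orbit.  Then $\td_k(z')=\dim R-1$.

  There are a smooth projective curve $\Gamma$ covering $\Gamma_0$ and a
  line bundle $\LL$ on $\Gamma$ of positive degree, such that the map to
  $\overline R$ is given by assigning a section of $\LL^w$ to each
  coordinate of weight $w$.  To obtain them, extract a $w$-th root of
  each coordinate of weight $w$.  This replaces the cone over $\Gamma_0$
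  by an ordinary cone.  Normalize a component of the corresponding
  projective curve, and take $\LL=\OO(1)$.

  Gluing by the action of $\Gm$ gives a proper family $\WW\to\Gamma$
  whose fibers are the surfaces $W_{v_\gamma}$, for $\gamma\in\Gamma$.
  The fibers at infinity form a Cartier divisor
  $$F=E_0\times\Gamma\subset\WW.$$
  Its local equation is $1/t$, so its normal bundle is the pull-back of
  $\LL^{-1}$.  The points $p_i$, and the origins $o_i$ of their fibers,
  give sections of $\WW\to\Gamma$ which are disjoint from $F$.  Consider
  the one-cycle
  $$\alpha=\{P\}\times\Gamma-\{0\}\times\Gamma+\sum_{i=2}^n(p_i-o_i).$$
  It is rationally trivial on every closed fiber, and hence on the
  generic fiber by Subsection~\ref{ss:spec}.  By the localization
  sequence,
  \begin{equation}\label{eq:vertical}
  \alpha=\sum_jr_jC_j\quad\text{in }\CH_1(\WW)_\Q,
  \end{equation}
  where $r_j\in\Q$ and $C_j$ is an irreducible curve in a fiber
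  $W_{v_j}$.

  Intersect \eqref{eq:vertical} with $F$, project to $E_0$, and add up
  the resulting zero-cycles in $E_0(\C)\otimes\Q$.  The left side gives
  $-(\deg\LL)P$.  If $C_j$ lies in a fiber of $W_{v_j}\to\P^1$, then
  $\OO(F)$ is trivial on it and it contributes nothing.  Otherwise the
  trace of the generic point of $C_j$ is a $K$-rational point of the
  generic fiber.  Since $W_{v_j}$ is an elliptic scheme near
  $t=\infty$, the sum of the points of $C_j\cdot E_0$ is the value of
  this trace at infinity, and it lies in $M(v_j)$.  Therefore
  $$(\deg\LL)P\in\sum_jM(v_j)\otimes\Q.$$
  Each $M(v_j)$ is either $M(v)$ or one of the groups $M(v')$, and
  $\deg\LL\ne0$.
\end{proof}

We also need to know that the whole fiber at infinity is seldom a
constant cycle curve.

\begin{cor}\label{cor:fiber}
  If $[P]=0$ on $W_v$ for every $P\in E_0(\C)$, then $\td(v)\le6d$.
\end{cor}

\begin{proof}
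  By \eqref{eq:count} and Subsection~\ref{ss:moduli}, we may assume that
  $d'\ge2$ and that $\EE'$ is not isotrivial.  We show that then
  $\td(v)\le d+10$.  Let $k$ be the smallest algebraically closed field
  over which $E_0$ and the points of $M(v)$ are defined, and let $r$ be
  its transcendence degree over $\Q(a_0,b_0)$.

  Suppose that $r\le8$.  Proposition~\ref{prop:jump}(2), with $n=1$,
  applies to every $P\in E_0(\C)$.  So one of the groups $M(v')$ is
  uncountable.  The minimal surface attached to this $v'$ has height
  zero, so $\td_k(v')\le d$.  Hence $\td(v)\le(1+r)+(d+1)\le d+10$.

  Suppose that $r\ge9$.  Choose nine sections of $\EE'$ whose values at
  infinity are algebraically independent over $\Q(a_0,b_0)$.  The
  corresponding variety $Z\subset G^9$ contains the whole fiber $E_0^9$,
  and so it contains the divisor swept out by this fiber under $\Gm$.
  Since $Z$ is irreducible and dominates $\A^2$, it is all of $G^9$.
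  Lemma~\ref{lem:Z} gives $\tau(\EE')\le d'+7$, and \eqref{eq:count}
  gives $\td(v)\le d+10$.
\end{proof}

\section{Deducing the theorems}\label{s:proofs}

\begin{prop}\label{prop:rank}
  Let $d\ge3$ and $1\le\rho\le3$.  If $\rank\Lambda(E)\ge\rho$, then
  $\tau(E)\le10d-2-\rho(d-2)$.
\end{prop}

\begin{proof}
  Suppose not, and put $N=10d+2-\rho(d-1)$, so that $N\ge7d+5$.  Choose
  $\rho$ independent points of $E(\overline K)$, each defined over a
  rational extension.  Specialize them to a very general fiber of $\EE$,
  where they remain independent.  Move this fiber to infinity as in
  Subsection~\ref{ss:V}.  We obtain $v\in V$ and a tuple
  $\mathbf P=(P_1,\dots,P_\rho)$ of independent points of $E_0$, with
  $[P_i]=0$ on $W_v$ and
  $$\td(v,\mathbf P)\ge\tau(E)+3\ge N+\rho.$$

  As long as $\rank M(v)<\rho$, we modify $v$ as follows.  Let $k$ be
  the smallest algebraically closed field over which $E_0$, the $P_i$
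  and the points of $M(v)$ are defined.  Its transcendence degree is at
  most $6$.  Some $P_i$ is independent of $M(v)$.  So
  Proposition~\ref{prop:jump} gives $v'\in R_k(v)$ with
  $$M(v)\subset M(v'),\qquad \rank M(v')>\rank M(v),\qquad
  \td_k(v')\ge\td_k(v)-1.$$
  The classes $[P_i]$ still vanish on $W_{v'}$.  This step is made at
  most $\rho$ times, so $k(v')$ has transcendence degree at least
  $N>d+6$.  Hence the minimal surface attached to $v'$ has positive
  height, and the points of $M(v')$ are algebraic over $\Q(v')$.  It
  follows that $k$ is algebraic over $\Q(v',\mathbf P)$, and that
  $\td(v',\mathbf P)\ge\td(v,\mathbf P)-1$.  Replace $v$ by $v'$.

  At the end we have $\rank M(v)\ge\rho$ and $\td(v,\mathbf P)\ge N$.
  Thus $\td(v)\ge N-3>6d$, and $d'\ge2$ by \eqref{eq:count}.  If some
  $P_i$ were transcendental over $\Q(v)$, every point of $E_0$ would
  have class zero, contrary to Corollary~\ref{cor:fiber}.  So
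  $\td(v)\ge N$.  But \eqref{eq:count} and Proposition~\ref{prop:NL}
  give
  $$\td(v)\le10d'-2-\rho(d'-1)+\delta+3\le N-1,$$
  a contradiction.
\end{proof}

Rational equivalence does not detect torsion points, so we treat them by
ramification.

\begin{lemma}\label{lem:torsion}
  Suppose that $d\ge3$ and $\tau(E)>7d+4$.  If $K'\subset L$ are
  rational extensions of $K$, then $E(L)$ and $E(L)/E(K')$ are torsion
  free.
\end{lemma}

\begin{proof}
  The curve $E$ is not isotrivial.  By Shafarevich's finiteness theorem,
  it is determined up to finitely many choices by its places of bad
  reduction, so there are at least $\tau(E)$ such places.  The
  discriminant has degree $12d$, so at least $2\tau(E)-12d\ge16$ of them
  have type $I_1$.

  Let $p$ be a prime.  We claim that $E$ has no subgroup of order $p$
  defined over $K$.  If it had one for $p=2$, the cubic in \eqref{eq:W}
  would factor, and $\tau(E)\le6d-2$.  For $p\ge3$, let $\sigma$ be the
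  number of fibers of starred Kodaira type.  Then $\deg j\le12d-6\sigma$,
  and $E$ is determined by $j$ and the positions of these fibers.  The
  map $j$ would factor through $X_0(p)\to X(1)$, which has degree at
  least $4$, and $X_0(p)$ would be rational.  Counting maps to $X_0(p)$
  gives
  $$\tau(E)\le2(12d-6\sigma)/4-2+\sigma\le6d-2.$$
  This proves the claim.

  Inertia at a place of type $I_1$ acts on $E[p]$ by a transvection, and
  an irreducible subgroup of $\SL_2(\F_p)$ which contains a transvection
  is the whole group.  So the field of definition of a subgroup of order
  $p$ has degree $p+1$ over $K$, and its ramification divisor has degree
  at least $16(p-1)>2p$.  This field is not rational.  Hence $E[p]$
  remains irreducible over every rational extension, and $E(L)$ is
  torsion free.  If $[K':K]=e$, then $E$ has at least $16e-2(2e-2)>12$
  places of type $I_1$ over $K'$.  The Galois group of $K'$ therefore
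  still maps onto $\SL_2(\F_p)$.

  Now suppose that $P\in E(L)$ and $pP\in E(K')$.  The Galois group of
  $K'$ acts on $P+E[p]$ by affine maps.  If it contains a non-zero
  translation, then it contains all of them, and $[K'(P):K']=p^2$.
  Inertia at a place of type $I_1$ has $p$-power order and at most $p$
  fixed points, so it contributes at least $(p-1)^2$ to the
  ramification.  Since $12(p-1)^2>2p^2-2$, this contradicts the
  rationality of $K'(P)$.

  So the image in the affine group is isomorphic to $\SL_2(\F_p)$, and
  it has a fixed point $P+T$.  Indeed, for odd $p$ its central
  involution has a unique fixed point, and for $p=2$ every subgroup of
  order $6$ in $S_4$ fixes a point.  Then $T$ is a torsion point of
  $E(L)$.  Hence $T=0$ and $P\in E(K')$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:codim}]
  If $\tau(E)>9d$ and $L$ is rational, then $E(L)$ is torsion by
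  Proposition~\ref{prop:rank} and zero by Lemma~\ref{lem:torsion}.  With
  Subsection~\ref{ex:bisection}, this proves Theorem~\ref{thm:main}.
  Part (1) of Theorem~\ref{thm:codim} follows from
  Proposition~\ref{prop:rank} and Subsection~\ref{ex:rank}.

  For part (2), suppose that $\tau(E)>7d+4$ and that $K(P)$ is rational
  of degree $e\ge2$.  By L\"uroth's theorem and Lemma~\ref{lem:torsion},
  $K(mP)=K(P)$ for all $m\ge1$.  So $e$ is the size of the Galois orbit
  of $P$ in $\Lambda(E)\otimes\Q$, a space of dimension at most two by
  Proposition~\ref{prop:rank}.  The order of a finite subgroup of
  $\GL_2(\Q)$ divides $8$ or $12$, so $e\in\{2,3,4,6,8,12\}$.  If
  $\tau(E)>8d+2$, the space has dimension one and $e=2$.  Together with
  Theorem~\ref{thm:main}, this gives all the lower bounds on the
  codimensions.  The equalities follow from
  Subsections~\ref{ex:bisection}, \ref{ex:36} and \ref{ex:4}.
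\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
  Examples with equality were given in Subsection~\ref{ex:bisection}.
  Suppose that the inequality fails, and take a counterexample with $n$
  minimal.  If $[p_i]=0$ for some $i\ge2$, then
  $\td_{k(\EE)}(p_i)\le1$ by Lemma~\ref{lem:Mumford}, and omitting $p_i$
  gives a smaller counterexample.  So $[p_i]\ne0$ for $i\ge2$.  In
  particular these points lie on smooth fibers and off the zero section.

  \emph{First suppose that $n\le8d-8$.}  Move the fiber of $p_1$ to
  infinity.  We obtain a non-torsion point $P\in E_0$ and $z\in V_n$
  with $c(z,P)=0$ and $\td(z,P)\ge9d+n+3$.  If $M(v)$ is a torsion
  group, apply Proposition~\ref{prop:jump} with $k$ the algebraic
  closure of $\Q(a_0,b_0,P)$.  In either case we find $z\in V_n$ with
  \begin{equation}\label{eq:bad}
  c(z,P)=0,\qquad \rank M(v)>0,\qquad \td(z,P)\ge9d+n+2.
  \end{equation}
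  If $d'\le1$, then \eqref{eq:count} gives
  $\td(z,P)\le(d+10)+1+2(n-1)\le9d+n+1$.  So $d'\ge2$.

  Let $U$ be the union of the smooth fibers of $W_v$.  It is also an
  open subset of $\EE'$, whose complement consists of the singular
  fibers and the fibers over the zeros of $h$.  Restrict the relation to
  $U$ and apply the localization sequence on $\EE'$.  Points of singular
  fibers have class zero.  On a smooth fiber, any rational combination
  of classes of points is the class of a single point.  We therefore get
  a relation
  $$[P]+\sum_{p_i\in U}[p_i]+\sum_{h(r)=0}[q_r]=0
  \quad\text{in }\CH_0(\EE')_\Q,$$
  with one point $q_r$ over each zero $r$ of $h$.  Let $n_0$ be the
  number of the $p_i$ outside $U$.  By Lemma~\ref{lem:Mumford} and
  Proposition~\ref{prop:NL}, the surface $\EE'$ and the points in this
  relation are defined over a field of transcendence degree at most
  $9d'-1+(n-n_0)+\delta$.  These data determine $v$, $P$ and the
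  $p_i\in U$, up to the two parameters in the choice of $t$.  Each
  remaining $p_i$ lies over a zero of the discriminant of $v$, and adds
  at most one parameter.  Hence
  $$\td(z,P)\le9d'+n+\delta+1\le9d+n+1,$$
  contrary to \eqref{eq:bad}.

  \emph{Now suppose that $n>8d-8$.}  Lemma~\ref{lem:Mumford} gives
  $\tau(\EE)>9d$, so $\EE$ is not isotrivial.  It follows that every
  irreducible curve in $\EE$ which meets a smooth fiber contains
  infinitely many torsion points of smooth fibers.  This is clear for
  fibers and for torsion multisections.  If it failed for another
  multisection, all multiples of its generic point would be integral
  outside a fixed finite set of places.  That contradicts Siegel's
  theorem over function fields \cite[III, \S12]{Silverman}.

  Let $k=k(\EE)$, and let $Y\subset\EE^n$ be the $k$-closure of
  $p=(p_1,\dots,p_n)$.  Then $\dim Y>9d+n-(10d-2)\ge2$.  After
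  renumbering we may assume that $p_n$ is not algebraic over $k(p_1)$.
  The projection $Y\to\EE^{n-1}$ which forgets $p_n$ is generically
  finite, for otherwise $p_n$ would lie on a constant cycle curve.  Let
  $Y^o\subset Y$ be a dense $k$-open set on which this projection is
  quasi-finite, and on which the first point lies on a smooth fiber
  containing none of the others.

  Choose an irreducible curve in $Y^o$ through $p$ along which the first
  point is constant and the last is not.  It contains a point $p'$ such
  that $p'_n$ lies on a torsion multisection $T$.  Let $Y'$ be a
  component of $Y\cap\mathrm{pr}_n^{-1}(T)$ through $p'$.  It is defined
  over $k$, has dimension at least $\dim Y-1$, and is generically finite
  over its image in $\EE^{n-1}$.  At its generic point the first
  coordinate is not torsion, since it specializes to $p'_1=p_1$.  The
  last coordinate has class zero.  Forgetting it gives a counterexample
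  with $n-1$ points, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycles}]
  The curves listed in (1) are constant cycle curves.  Any other would
  contain a non-torsion point $p$ of a smooth fiber which is not defined
  over $k(\EE)$.  Then $[p]=0$ and $\tau(\EE;p)>9d+1$, contrary to
  Theorem~\ref{thm:cycles}.  The first assertion of (2) is immediate
  from the theorem.  For (3), suppose that $[p]=[p']$.  If both points
  lie on one smooth fiber, apply (2) to $p-p'$.  If they lie on distinct
  smooth fibers, apply it to $p$ and $-p'$.  If one lies on a singular
  fiber and the other on a smooth fiber, apply it to the latter.  The
  converse is clear.  On a very general surface,
  Subsection~\ref{ex:bisection} shows that (2) fails for $n\ge d-2$.
  The case $n=2$ shows that (3) fails for $d=3,4$.
\end{proof}

\section{Further questions on rational curves}\label{s:further}
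We have not determined the codimension of $\Sigma_e$ for $e=5$ or
$e\ge7$, nor that of the locus $\rank\Lambda(E)\ge\rho$ for $\rho\ge4$.
The cases $e=4$ and $e=6$ show that the cost of a multisection need not
grow with its degree.  In all the cases settled here, it is $d-2$ times
the rank of the group generated by the conjugates of the multisection.
The argument for Proposition~\ref{prop:rank} suggests that further
progress depends on the dimensions of the loci of large Mordell--Weil
rank.

Ulmer \cite[\S6]{Ulmer} also predicted that the rational multisections
of any given surface of height $d\ge3$ have bounded degree.
Theorem~\ref{thm:codim} proves this, with the bound $12$, when
$\tau(\EE)>7d+4$.  The method says nothing about surfaces defined over
$\Qbar$, since for them the specialization of
Proposition~\ref{prop:jump} may lead at once to a constant surface.

\end{document}
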